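\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Local versus Global Expansion -- a Cube-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(a,b)$-regular if it is $a$-regular and each of its vertex neighborhoods, or links, induces a $b$-regular graph. Chapman, Linial and Peled showed that expansion in the links forces the second eigenvalue $\lambda_2$ of such a graph up, and asked for the true tradeoff. We prove that links of edge expansion $\gamma b$ force $\lambda_2\ge b(1+\Omega(\gamma^{1/3}))$ in a large graph, and that this is optimal, up to the implied constant, for every $0<\gamma<1/2$. The lower bound follows from one inequality that holds for all $a$ and $b$. The matching graphs are line graphs from which a few edges are deleted. We also prove an Alon--Boppana type bound for the links themselves. For bipartite links it is asymptotically attained by Ramanujan complexes.
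\end{abstract}

\section{Introduction}
Much of the theory of high-dimensional expanders concerns graphs that expand at two scales. The graph $G$ should be an expander, and so should the \emph{link} $G_v$ of every vertex $v$, which is the subgraph induced by the neighbor set $N(v)$. At the global scale alone, the Alon--Boppana theorem tells us what the best possible expansion is. Chapman, Linial and Peled \cite{CLP} asked what happens when both scales are considered, and discovered that the two compete.

Later work has mostly dealt with constructions, e.g., \cite{LMY,Gol,CLST,FI}. As far as we know, the tradeoff proved in \cite{CLP} has neither been improved nor been matched by examples. Here we determine its order of magnitude as a function of the normalized local expansion.

\subsection*{Preliminaries, main results and organization}
We write $\lambda_2(G)$ for the second largest adjacency eigenvalue of $G$, and $e(U,W)$ for the number of edges between two disjoint sets. The \emph{edge expansion} of a graph on a vertex set $V$ is the minimum of $e(U,V\setminus U)/|U|$ over $0<|U|\le|V|/2$. In a $b$-regular graph it lies between $(b-\lambda_2)/2$ and $b$.

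\begin{defin}
Let $a>b\ge1$. A graph is \emph{$(a,b)$-regular} if it is $a$-regular and all its links are $b$-regular. An \emph{$(a,b)$-family} is a sequence of finite connected $(a,b)$-regular graphs $G_n$ whose sizes tend to infinity. Throughout, $c=\sqrt{a-b-1}$.
\end{defin}

\begin{examples}\label{ex}
We use two known sources of families.
\begin{enumerate}
\item For arbitrarily large primes $q$, the Ramanujan complexes of type $\tilde A_2$ \cite{LSV} give a $(2q^2+2q+2,q+1)$-family with $\lambda_2\le 6q$. Every link is the incidence graph of a projective plane, with eigenvalues $\pm(q+1),\pm\sqrt q$.
\item The \emph{$t$-fold blow-up} replaces each vertex by $t$ independent copies. It turns an $(a,b)$-family into a $(ta,tb)$-family. The nonzero eigenvalues of the graph and of its links are multiplied by $t$.
\end{enumerate}
\end{examples}

By \cite[Theorem 1.3]{CLP}, every $(a,b)$-family has $\liminf\lambda_2\ge b+2c$. By \cite[Theorem 1.4]{CLP}, if the links have edge expansion at least $\delta>0$, then this bound improves by a factor $1+\epsilon$ with $\epsilon=\epsilon(a,b,\delta)>0$. The $\epsilon$ obtained there is at most of order $\delta b/(b+2c)^2$. The last open question in \cite{CLP} asks how tight this is, and whether the best possible bound keeps growing with $\delta$. In Section \ref{sec:lower} we prove our main result.

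\begin{thm}\label{main}
Consider an $(a,b)$-family whose links have edge expansion at least $\delta\ge0$, and let $\lambda=\liminf\lambda_2(G_n)$. Then $\lambda\ge b+2c$ and
\begin{equation}\label{eq:main}
(\lambda-b-2c)(\lambda-b)^2\ \ge\ 10^{-6}\,\delta\, b\,\lambda .
\end{equation}
In particular, $\lambda\ge b+\frac1{100}(\delta b^2)^{1/3}$, and $\lambda\ge(b+2c)(1+\epsilon)$ for
\[
\epsilon=10^{-7}\min\left\{\frac{\delta b}{c^2},\ \Big(\frac{\delta b}{(b+2c)^2}\Big)^{1/3}\right\}.
\]
\end{thm}

Up to an absolute constant, this $\epsilon$ is always at least the earlier one. It is larger by an unbounded factor when $b\gg\sqrt a$ and $\delta\ll b$. The cube root is the right answer, as the construction in Section \ref{sec:const} shows.

\begin{thm}\label{const}
Let $q\ge8$ be a power of $2$, let $t\ge1$ be an integer, and put $a=2t(q^2-q-2)$ and $b=t(q^2-2q-2)$. There is an $(a,b)$-family whose links have edge expansion at least $b/(2q^3)$ and whose members satisfy $\lambda_2\le b(1+10/q)$.
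\end{thm}

For these graphs the two sides of \eqref{eq:main} agree up to an absolute constant. Let $\Lambda(\gamma)$ be the infimum of $\liminf\lambda_2(G_n)/b$ over all $a,b$ and all $(a,b)$-families whose links have edge expansion at least $\gamma b$. We obtain the following answer to the question of \cite{CLP}, in normalized form.

\begin{cor}\label{law}
For every $0<\gamma<1/2$,
\[
1+\tfrac1{100}\gamma^{1/3}\ \le\ \Lambda(\gamma)\ \le\ 1+51\gamma^{1/3}.
\]
\end{cor}

In Section \ref{sec:links} we turn to the other end of the tradeoff, and ask how well the links can expand at all. For a $b$-regular graph $H$, discard one copy of the eigenvalue $b$ and, if it occurs, one copy of $-b$. Let $\lambda_*(H)$ be the largest absolute value of a remaining eigenvalue. The Alon--Boppana theorem gives a lower bound of order $\sqrt b$ on the largest $\lambda_*(G_v)$. Oppenheim's trickling-down theorem \cite{Opp}, together with $\liminf\lambda_2\ge b$, gives one of order $b^2/a$. The next bound is stronger than both when $\sqrt a\ll b\ll a$.

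\begin{thm}\label{local}
For every $0<\eta<1$ there is $p>0$ such that the following holds whenever $b\le pa$. Every sufficiently large connected $(a,b)$-regular graph has a vertex $v$ with
\[
\lambda_*(G_v)\ge(1-\eta)\,b\sqrt{b/a}.
\]
If all the links are bipartite, then some $v$ satisfies $\lambda_*(G_v)\ge(1-\eta)\,b\sqrt{2b/a}$.
\end{thm}

Ramanujan complexes and their blow-ups have bipartite links with $\lambda_*=(1+o_q(1))\,b\sqrt{2b/a}$. So the second bound is asymptotically tight, and the first is tight up to a factor of $\sqrt2$. Section \ref{sec:open} lists what remains open.

\section{The global second eigenvalue -- Lower bounds}\label{sec:lower}

The argument in \cite{CLP} counts closed walks. We work instead with a positive superharmonic function, a standard tool for infinite graphs (see, e.g., \cite{KPP}). In the spirit of the Cheng--Yau gradient estimate \cite{CY}, we examine the edge along which this function drops fastest.

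We borrow from \cite{CLP} the following notation, and the insight that the edges between the two sets matter. For adjacent vertices $x,z$ let
\[
\Psi_{x,z}=N(x)\cap N(z),\qquad \Phi_{x,z}=N(x)\setminus(N(z)\cup\{z\}).
\]
These sets have sizes $b$ and $c^2$.

\begin{lem}\label{limit}
Given an $(a,b)$-family, there is an infinite connected $(a,b)$-regular graph $G$ whose links all occur in the family, and whose adjacency operator satisfies $\|A\|\le\liminf\lambda_2(G_n)$. Moreover, $c^2\ge b/3+1$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $\lambda_2$ tends to its lower limit. The graph $G_n$ contains two disjoint balls of radius $r_n\to\infty$ with no edges between them. By interlacing, one of them has largest eigenvalue at most $\lambda_2(G_n)$. Root $G_n$ at the center of that ball. Along a further subsequence the rooted balls of every fixed radius stabilize, and we let $G$ be the limit.

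Let $x_0,\dots,x_4$ be a geodesic in $G$. In the link of $x_1$, the nonadjacent vertices $x_0,x_2$ have at least $2b-(a-2)$ common neighbors. Hence $|N(x_0)\cap N(x_2)|\ge2b-a+3$, and likewise for $x_4$ and $x_2$. These two subsets of $N(x_2)$ are disjoint. Thus $3a\ge4b+6$, which is the last assertion.
\end{proof}

The next lemma says that a vertex with many neighbors of large value has a large value itself. When $m\ll b$ it beats the obvious estimate by a factor of about $b/m$.

\begin{lem}\label{spread}
Let $f>0$ satisfy $Af\le(b+m)f$ on an $(a,b)$-regular graph, where $m>0$. Let $Y\subseteq N(v)$ be a set on which $f\ge\tau>0$, and put $n(w)=|N(w)\cap Y|$. Then
\begin{equation}\label{eq:spread}
(b+m)f(v)\ge\tau\sum_{w\in N(v)\setminus Y}\frac{n(w)}{n(w)+m}.
\end{equation}
If $m\le b/5$, then also
\begin{equation}\label{eq:harnack}
f(v)\ge\tau\,\frac{\min(|Y|,m)}{3m}.
\end{equation}
\end{lem}

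\begin{proof}
Let $g=\min(f/\tau,1)$ on $G_v$. If $g(w)<1$, then $\sum_{w'}(g(w')-g(w))\le mg(w)$, where $w'$ runs over the $b$ neighbors of $w$ in $G_v$. Multiply by $1-g(w)$ and sum over $w\in N(v)$ to get
\[
m\sum_{w\notin Y}g(w)(1-g(w))\ge\sum_{ww'\in E(G_v)}(g(w)-g(w'))^2\ge\sum_{w\notin Y}n(w)(1-g(w))^2 .
\]
Therefore
\[
m\sum_{w\notin Y}g(w)\ge\sum_{w\notin Y}\big(mg(w)^2+n(w)(1-g(w))^2\big)\ge\sum_{w\notin Y}\frac{m\,n(w)}{n(w)+m}.
\]
Since $(b+m)f(v)\ge\tau\sum_w g(w)$, this proves \eqref{eq:spread}.

For \eqref{eq:harnack} we may assume that $k=|Y|\le\lceil m\rceil$. Each vertex of $Y$ has at least $b-m$ neighbors in $N(v)\setminus Y$. So the sum in \eqref{eq:spread} is at least
\[
\frac{k(b-m)}{k+m}\ge\frac{(b-m)\min(k,m)}{2m}.
\]
Finally, $(b-m)/(b+m)\ge2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the graph from Lemma \ref{limit}. By continuity, it suffices to prove $\lambda\ge b+2c$ and \eqref{eq:main} for every number $\lambda>\|A\|$. Fix such a $\lambda=b+m$ and a vertex $o$. The function $f=\sum_{k\ge0}\lambda^{-k-1}A^k\mathbf 1_o$ is positive and satisfies $Af\le\lambda f$.

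Let $h\in[1/\lambda,1]$ be the infimum of $f(x)/f(z)$ over ordered pairs of adjacent vertices. We may assume that it is attained. Indeed, root $G$ at pairs that approach the infimum and rescale so that $f(x)=1$. At distance $d$ from $x$ the values then lie in $[h^d,h^{-d}]$, so we can pass to a subsequential limit of the graph together with the function. Thus we have adjacent vertices $x,z$ with
\[
f(x)=1,\qquad f(z)=1/h,\qquad\text{and}\qquad f(w)\ge hf(u)\ \text{ whenever } w\in N(u).
\]

Write $L=G_x$, $\Psi=\Psi_{x,z}$ and $\Phi=\Phi_{x,z}$. Then $f\ge1$ on $\Psi$ and $f\ge h$ on $\Phi$. Put $s=m-1/h-c^2h$. The inequality $Af(x)\le\lambda$ gives
\begin{equation}\label{eq:mass}
0\le\sum_{u\in\Phi}(f(u)-h)\le s\le m-2c .
\end{equation}
In particular, $\lambda\ge b+2c$ and $m\ge2$.

We next use superharmonicity one step further out. For $u\in\Phi$ define
\[
\sigma(u)=\sum_{w\in\Phi_{u,x}}(f(w)-hf(u)),
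\]
a sum of nonnegative terms. The inequality $Af(u)\le\lambda f(u)$ reads
\[
\sum_{y\in N(u)\cap L}(f(y)-f(u))+\sigma(u)\le(1/h+s)f(u)-1 .
\]
The right side is nonnegative. By \eqref{eq:mass}, its sum over $\Phi$ is at most $(1/h+s)(c^2h+s)-c^2=sm$. Now sum over a set $U\subseteq\Phi$. The edges inside $U$ cancel, and we obtain
\begin{equation}\label{eq:flux}
\sum_{u\in U}\ \sum_{y\in N(u)\cap L\setminus U}(f(y)-f(u))+\sum_{u\in U}\sigma(u)\le sm .
\end{equation}

\smallskip\noindent{\bf The case $m\ge b/200$.}
Take $U=\Phi$ in \eqref{eq:flux}. It shows that the sum of $1-f(u)$ over the edges $yu$ with $y\in\Psi$, $u\in\Phi$ is at most $sm$. By \eqref{eq:mass}, the sum of $f(u)-h$ over the same edges is at most $sb$. These edges form the boundary of $\Psi\cup\{z\}$ in $L$. Hence
\[
s\lambda\ge(1-h)\,e(\Psi,\Phi)\ge(1-h)\,\delta\min(b+1,c^2)\ge(1-h)\,\delta b/3 .
\]
If $h\le4/5$, then $m\ge\lambda/201$ gives $sm^2\ge\delta b\lambda/(15\cdot201^2)$, which implies \eqref{eq:main}.

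If $h>4/5$, we use $c^2\ge\max(2,b/3)$. It gives $m-2c\ge(ch-1)^2/h\ge c^2/121\ge b/363$ and $m\ge c^2h\ge b/4$. So $(m-2c)m^2\ge b^2\lambda/7260$, and \eqref{eq:main} follows because $\delta\le b$.

\smallskip\noindent{\bf The case $m<b/200$.}
Here $h\le m/c^2\le0.015$. We will see that $\Psi$ is close to a clique $K$, and that every edge of $L$ leaving $K$ contributes $\Omega(b/m)$ to \eqref{eq:flux}. Let
\begin{align*}
U&=\{u\in L: f(u)<1/6\}\subseteq\Phi,\\
Q&=\{y\in\Psi: |N(y)\cap U|\le m\},\\
K&=\{y\in L:|N(y)\cap\Psi|\ge3b/4\}.
\end{align*}
For this $U$ all the terms in \eqref{eq:flux} are nonnegative. By \eqref{eq:mass}, $|\Phi\setminus U|\le7m$. By \eqref{eq:flux}, $e(\Psi,U)\le\frac65m^2$, so $|\Psi\setminus Q|\le\frac65m$. Also,
\begin{equation}\label{eq:core}
\text{every $y\in Q$ has at most $9m$ neighbors in $L\setminus\Psi$,}
\end{equation}
and hence at least $b-9m$ neighbors in $\Psi$. Thus $Q\subseteq K$.

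On $K$ we have $f\ge3b/(4\lambda)\ge1/2$. So $K\cap U=\emptyset$, and $|K\setminus Q|\le1+\frac65m+7m\le10m$. Moreover $|K|\ge|Q|\ge b/4$ and $|L\setminus K|\ge c^2-7m\ge b/4$. Writing $k(u)=|N(u)\cap K|$, the expansion of $L$ gives
\begin{equation}\label{eq:leak}
\sum_{u\in L\setminus K}k(u)\ge\delta b/4 .
\end{equation}

\emph{Vertices $u\in U$.} By \eqref{eq:harnack} with $\tau=1/2$, such a vertex has fewer than $m$ neighbors in $K\cup\Psi$. Let $Y=N(u)\cap K$ and $n(w)=|N(w)\cap Y|<m$. For $y\in Y$, consider the $b$ common neighbors of $u$ and $y$. One is $x$, fewer than $m$ lie in $\Psi$, and at most $b/4$ lie in $L\setminus\Psi$. So at least $2b/3$ of them lie in $\Phi_{u,x}$.

Suppose that $w\in\Phi_{u,x}$ and $n(w)\ge1$. Then $f(w)\ge h/2\ge3hf(u)$. By \eqref{eq:harnack}, applied at $w$, also $f(w)\ge n(w)/(6m)$. Hence $f(w)-hf(u)\ge n(w)/(9m)$. Summing over $w$,
\begin{equation}\label{eq:light}
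\sigma(u)\ge\frac{2b}{27m}\,k(u).
\end{equation}

\emph{Vertices $u\in L\setminus(K\cup U)$.} Now let $Y=N(u)\cap Q$, $n(w)=|N(w)\cap Y|$ and $W=\Phi_{u,x}$. By \eqref{eq:core}, and since $u\notin K$, each $y\in Y$ has at least $b-1-\frac34b-9m\ge b/5$ neighbors in $W$. So
\[
b|Y|/5\le\sum_{w\in W}n(w)\le b|Y| .
\]
Two adjacent vertices of $Q$ have at least $b-18m$ common neighbors in $\Psi$. They have exactly $b$ common neighbors in $G$, so at most $18m$ of these are in $W$. Each $y\in Y$ is equal or nonadjacent to at most $9m$ vertices of $Y$, and it has at most $b$ neighbors in $W$. Therefore
\[
\sum_{w\in W}n(w)^2\le|Y|\,(b\cdot18m+9m\cdot b)=27mb|Y| .
\]
By \eqref{eq:spread} with $\tau=1$ and by Cauchy--Schwarz,
\[
\lambda f(u)\ge\frac{\big(\sum_Wn(w)\big)^2}{\sum_Wn(w)(n(w)+m)}\ge\frac{b|Y|}{700m}.
\]
As $f(u)\ge1/6$, it follows that $k(u)\le|Y|+10m\le764\,mf(u)$.

The vertex $u$ has more than $b/4$ neighbors in $L\setminus\Psi$, and so at least $b/5$ in $U$. By \eqref{eq:mass},
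\begin{equation}\label{eq:heavy}
\sum_{u'\in N(u)\cap U}(f(u)-f(u'))\ge\frac b5(f(u)-h)-s\ge0.15\,bf(u)\ge\frac{b}{6000m}\,k(u).
\end{equation}

The left sides of \eqref{eq:light} and \eqref{eq:heavy} are disjoint parts of the sum in \eqref{eq:flux}. With \eqref{eq:leak} we conclude that $sm^2\ge\delta b^2/24000$. Since $\lambda\le2b$, this proves \eqref{eq:main}.

\smallskip
It remains to derive the two consequences. The first follows from $(\lambda-b)^3\ge10^{-6}\delta b^2$. For the second, put $r=\lambda-b-2c$. The left side of \eqref{eq:main} is at most $9\max(rc^2,r^3)$, and the right side is at least $10^{-6}\delta b(b+2c)$.
\end{proof}

\section{Pruned line graphs}\label{sec:const}

The last proof tells us what an extremal graph should look like. It should consist of near-cliques, tied together by a few triangles whose three edges lie in three different near-cliques. The line graph of a graph $\Gamma$ has this shape, with the triangles of $\Gamma$ as the ties. However, it is not $(a,b)$-regular, because an edge that lies in a tie has one triangle too many. We compensate for this by deleting a sparse graph from each clique. The deleted graph is one of Mathon's antipodal covers of a complete graph \cite[\S12.5]{BCN}, and we verify what we need of it below.

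Fix a power of two $q\ge8$.

\begin{claim}\label{base}
There are arbitrarily large point--line geometries with $q$ points on each line and $q+1$ lines through each point, whose incidence graph has girth at least $8$, and whose collinearity graph $\Gamma$ satisfies $\lambda_2(\Gamma)\le3q-1$.
\end{claim}

\begin{proof}
We start from a classical geometry. The points are the elements of $\F_q^3$, and the lines are the affine lines with direction $(0,0,1)$ or $(1,s,s^2)$ for some $s\in\F_q$. Any three of these directions are linearly independent, so the girth is at least $8$.

Let $M$ be the point--line incidence matrix. Each additive character is an eigenvector of $MM^T$. Its eigenvalue is $q$ times the number of our directions along which it is constant, and for a nontrivial character this number is at most $2$. So the incidence graph has $\lambda_2\le\sqrt{2q}$.

Marcus, Spielman and Srivastava \cite{MSS} proved that every graph has a $2$-lift whose new eigenvalues are at most the spectral radius of its universal cover. In our case this radius is $\sqrt q+\sqrt{q-1}$. Lifts do not decrease the girth. Iterating, we get arbitrarily large incidence graphs with $\lambda_2\le2\sqrt q$. The adjacency matrix of the collinearity graph is $MM^T-(q+1)I$, and the claim follows.
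\end{proof}

The graph $\Gamma$ is $(q^2-1)$-regular, and each of its triangles is contained in a line. The lines through a point $v$ divide the edges at $v$ into $q+1$ classes of size $q-1$. We can therefore label these edges bijectively by the nonzero vectors of $\F_q^2$, so that two edges lie in a common triangle exactly when their labels are proportional. Denote the label of $e$ at $v$ by $\ell_v(e)$.

\begin{defin}
The \emph{pruned line graph} $G$ has vertex set $E(\Gamma)$. Two distinct edges $e,e'$ are adjacent if they share a point $v$ and $\det(\ell_v(e),\ell_v(e'))\ne1$.
\end{defin}

This relation is symmetric because the characteristic is $2$.

\begin{claim}\label{reg}
The graph $G$ is $(a_0,b_0)$-regular, where $a_0=2(q^2-q-2)$ and $b_0=q^2-2q-2$.
\end{claim}

\begin{proof}
For $\xi\ne0$, the set $D(\xi)=\{\zeta:\det(\xi,\zeta)=1\}$ is an affine line that contains neither $0$ nor $\xi$. So an edge has $q^2-2-q$ neighbors at each of its two ends.

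Let $vx$ and $vy$ be adjacent, with labels $\xi,\xi'$ at $v$. The number of their common neighbors that contain $v$ is
\[
(q^2-1)-2-2q+|D(\xi)\cap D(\xi')| .
\]
The only other possible common neighbor is $xy$.

If $\xi,\xi'$ are independent, then the two affine lines meet once and $xy\notin E(\Gamma)$. If they are proportional, then the lines are disjoint and $xy\in E(\Gamma)$. In that case $xy$ is adjacent to both edges, since the relevant determinants at $x$ and at $y$ vanish. In both cases the total is $b_0$.
\end{proof}

\begin{claim}\label{gap}
Every link $L$ of $G$ satisfies $b_0-\lambda_2(L)\ge1/(q+1)$.
\end{claim}

\begin{proof}
The link of $vx$ consists of two halves, one at $v$ and one at $x$, each with $N=(q+1)(q-2)$ vertices. They are joined by a matching with $q-2$ edges. This matching pairs $vy$ with $xy$, for the other points $y$ on the line through $v$ and $x$.

Inside a half all degrees are at least $b_0-1$, so its complement has maximum degree at most $q$. Hence its Laplacian is at least $N-2q$ on functions of mean zero.

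Write a mean-zero function on $L$ as $\phi=\pm d+\phi'$. Here $d$ is a constant, the sign depends on the half, and $\phi'$ has mean zero on each half. For an edge $uu'$ of the matching,
\[
(\phi(u)-\phi(u'))^2\ge2d^2-2\phi'(u)^2-2\phi'(u')^2 .
\]
So the Laplacian quadratic form of $\phi$ is at least
\[
(N-2q-2)\|\phi'\|^2+2(q-2)d^2\ge\frac{\|\phi'\|^2+2Nd^2}{q+1}=\frac{\|\phi\|^2}{q+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
The line graph of $\Gamma$ has second eigenvalue $\lambda_2(\Gamma)+q^2-3$, and $G$ is obtained from it by deleting a $2q$-regular graph. By Weyl's inequality,
\[
\lambda_2(G)\le q^2+5q-4=b_0+7q-2\le b_0(1+10/q).
\]
Since $q^2+5q-4<a_0$, the graph $G$ is connected.

Now take the $t$-fold blow-up. By Claim \ref{gap}, its links have spectral gap at least $t/(q+1)$. So their edge expansion is at least $t/(2q+2)\ge tb_0/(2q^3)$.
\end{proof}

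\begin{proof}[Proof of Corollary \ref{law}]
The lower bound is part of Theorem \ref{main}. If $\gamma\le2^{-10}$, apply Theorem \ref{const} with the largest power of two $q$ such that $2q^3\gamma\le1$. Then $q\ge8$ and $10/q\le26\gamma^{1/3}$. If $2^{-10}<\gamma<1/2$, use Ramanujan complexes with $q$ large. Their links have edge expansion at least $(q+1-\sqrt q)/2\ge\gamma b$, and $\lambda_2/b\le6\le1+51\gamma^{1/3}$.
\end{proof}

\begin{rem}
Both upper bounds were obtained from the spectral gap of the links. So Corollary \ref{law} remains true, with other constants and for all $0<\gamma<1$, if the hypothesis on the links is replaced by $\lambda_2(G_v)\le(1-\gamma)b$.
\end{rem}

\section{The second eigenvalue of the links}\label{sec:links}

Here we follow a random strip of triangles, a relative of the flows on Ramanujan complexes studied in \cite{LLP}. Expansion in the links makes the strip spread out, as in Tanner's inequality \cite{Tan}. The density $b/a$ of the links limits how fast it can spread. The sharp constant comes from accounting for the steps at which the strip turns back.

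\begin{proof}[Proof of Theorem \ref{local}]
Let $\Delta=a$ for the first assertion and $\Delta=a/2$ for the second. Put $\theta=1-\eta$ and $\mu=\theta\sqrt{b/\Delta}$. Suppose that there is an $(a,b)$-family all of whose links have $\lambda_*\le\mu b$. We derive a contradiction when $\mu$ is small in terms of $\eta$.

The trickling-down theorem \cite{Opp} states that a finite connected $(a,b)$-regular graph whose links have $\lambda_2\le\mu b<b$ satisfies $\lambda_2\le a\mu/(1-\mu)$. So Lemma \ref{limit} provides an infinite graph $G$ with such links and with $\|A\|\le2\mu a$.

\smallskip\noindent{\bf The walk.}
We first orient $G$. A vertex $x$ with a bipartite link is replaced by two copies, one for each way of naming the sides of the link $I(x)$ and $O(x)$. Any other vertex has one copy, with $I(x)=O(x)=N(x)$. For copies of $x$ and $y$, draw an arc $x\to y$ if $y\in O(x)$ and $x\in I(y)$. Every ordered pair of adjacent vertices of $G$ yields exactly one arc, and every ordered triangle yields a directed $3$-cycle.

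From now on we work in this digraph, and identify $I(x)$ and $O(x)$ with the in- and out-neighbors of $x$. Both sets have size $d(x)$, where $a/2\le d(x)\le\Delta$. The arcs from $O(x)$ to $I(x)$ form a $b$-regular bipartite graph. Let $P$ be its averaging operator, in either direction. For a function $g$ on $I(x)$ or $O(x)$, let $\langle g\rangle$ be its mean and $\|g\|=\langle g^2\rangle^{1/2}$. Then
\[
\|Pg-\langle g\rangle\|\le\mu\|g-\langle g\rangle\| .
\]

Fix an arc $v_0\to v_1$. Choose $v_{k+1}$ uniformly among the $b$ vertices with $v_k\to v_{k+1}\to v_{k-1}$. For $j=\pm1,\pm2$, let $f_k^j$ be the conditional density of $v_{k+j}$ given $v_k$, that is,
\[
f^j_k(y)=d(v_k)\Pr(v_{k+j}=y\mid v_k).
\]
It is a function on $I(v_k)$ for $j=-1,2$, and on $O(v_k)$ for $j=-2,1$. We have $f_k^1=Pf_k^{-1}$ and $f_k^2=Pf_k^1$. Denote the values of these densities at the actual points of the walk by
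\[
\omega_k=f_k^{-2}(v_{k-2}),\quad\zeta_k=f_k^{-1}(v_{k-1}),\quad\xi_k=f_k^{1}(v_{k+1}),\quad\chi_k=f_k^{2}(v_{k+2}).
\]
By Bayes' rule,
\begin{equation}\label{eq:bayes}
\Pr(v_{k+1}\mid v_k,v_{k+2})=\frac{\xi_k}{b\chi_k}.
\end{equation}

\smallskip\noindent{\bf Moment bounds.}
Let $\alpha_k=\E\|f_k^1\|$ and $\beta_k=\E\|f_k^{-1}\|$. Then $\alpha_k\le1+\mu\beta_k$. Let $F$ and $F'$ be the laws of $(v_k,v_{k+1})$ and $(v_{k+1},v_{k+2})$, and let $|\cdot|_2$ be the unnormalized $\ell^2$ norm. We have
\[
F'(\cdot,w)=\frac1b\sum_{x\in O(w)}F(x,\cdot)\mathbf 1_{I(w)} .
\]
By the triangle inequality and Cauchy--Schwarz,
\begin{align*}
\beta_{k+2}=\sum_w\sqrt{d(w)}\,|F'(\cdot,w)|_2&\le\frac{\sqrt\Delta}b\sum_x\sum_{w\in I(x)}|F(x,\cdot)\mathbf 1_{I(w)}|_2\\
&\le\frac{\sqrt\Delta}b\sum_x\sqrt{d(x)b}\,|F(x,\cdot)|_2=\sqrt{\Delta/b}\ \alpha_k .
\end{align*}
So $\mu\beta_{k+2}\le\theta\alpha_k$ and $\alpha_{k+2}\le1+\theta\alpha_k$. Thus $\alpha_k$ and $\mu\beta_k$ are at most $C:=2/\eta$ for all large $k$. We consider only large $k$ from here on.

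A density $f$ satisfies $\langle f^{3/2}\rangle\le\|f\|$. Also, $\langle|f_k^2-1|\rangle\le\mu\|f_k^1\|$. Hence
\begin{equation}\label{eq:mom}
\E\sqrt{\xi_k}\le C,\qquad\E\sqrt{\mu^2\zeta_k}\le C,\qquad\E|\chi_k^{-1}-1|\le C\mu .
\end{equation}
The global spectral bound gives
\[
\E(\omega_{k}\chi_{k-2})^{-1/2}\le\frac2a\sum_{w\to x}\sqrt{\Pr(v_{k-2}=x)\Pr(v_{k}=w)}\le\frac{2\|A\|}a\le4\mu .
\]
Since $\E\omega_k^{-1}\le1$ and $(1-\sqrt t)^2\le|1-t|$, Cauchy--Schwarz and \eqref{eq:mom} yield
\begin{equation}\label{eq:omega}
\E\omega_k^{-1/2}\le4\mu+\sqrt{C\mu}.
\end{equation}

\smallskip\noindent{\bf Truncated second moments.}
Let $M=(32C/\eta)^2$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\mu$ for fixed $\eta$, uniformly in $k$, $a$ and $b$. Put
\[
\varphi(t)=t^2-(t-M)_+^2,\qquad\psi(t)=\varphi(t)/t .
\]
The function $\varphi$ is convex and $2M$-Lipschitz. The function $\psi$ is increasing, concave and at most $2M$, and $\psi(t)=t$ for $t\le M$. In particular, $\psi(st)\le\psi(t)+2M|s-1|$.

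The law of $v_{k-1}$ given $v_k$ is a mixture of its laws given $(v_{k-2},v_k)$. So the convexity of $\varphi$, together with \eqref{eq:bayes} and \eqref{eq:mom}, gives
\begin{equation}\label{eq:density}
\E\psi(\mu^2\zeta_k)\le\E\psi\Big(\frac{\mu^2d(v_k)\,\xi_{k-2}}{b\chi_{k-2}}\Big)\le\E\psi(\theta^2\xi_{k-2})+o(1).
\end{equation}

Next let $f=f_k^{-1}$ and $g=\min(f,M/\mu^2)$. Then
\begin{align*}
\langle\varphi(Pf)\rangle&\le\|Pg\|^2-\|(Pg-M)_+\|^2+2M\langle f-g\rangle\\
&\le1+\langle\mu^2g^2+2M(f-g)\rangle-\|(Pg-M)_+\|^2 .
\end{align*}
Note that $\mu^2g^2+2M(f-g)=f\psi(\mu^2f)$. Taking expectations, we get
\begin{equation}\label{eq:tanner}
\E\psi(\xi_k)\le1+\E\psi(\mu^2\zeta_k)-J_k,\qquad\text{where }J_k=\E\|(Pg-M)_+\|^2 .
\end{equation}

\smallskip\noindent{\bf Turning back.}
We show that on average $J_k$ cancels the $1$ in \eqref{eq:tanner}. A change of measure gives $J_k\ge\E[(Pg(v_{k-2})-M)_+^2/\omega_k]$. By \eqref{eq:bayes},
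\[
Pg(v_{k-2})\ge\E\big[g(v_{k-1})\chi_{k-2}/\xi_{k-2}\ \big|\ v_{k-2},v_k\big].
\]
Together with \eqref{eq:omega}, these imply
\[
\sqrt{J_k}\ge\E Z_k-o(1)\ge1+\E\ln Z_k-o(1),\qquad\text{where }Z_k=\frac{g(v_{k-1})\,\chi_{k-2}}{\xi_{k-2}\sqrt{\omega_k}} .
\]
Since $\ln t\le\sqrt t$, the second bound in \eqref{eq:mom} gives $\E\ln g(v_{k-1})\ge\E\ln\zeta_k-C/\sqrt M$.

Let $H$ denote Shannon entropy in natural units. Put $V_k=H(v_k)+\E\ln d(v_k)$ and $W_k=H(v_{k-1},v_k)$. Then
\begin{gather*}
\E\ln\zeta_k=V_k-W_k,\qquad\E\ln\xi_{k-1}=V_{k-1}-W_k,\\
\E\ln\omega_k=\E\ln\chi_{k-2}+V_k-V_{k-2}.
\end{gather*}
Each of these expectations is a relative entropy, and lies in $[0,\ln a]$. In particular, $D_k=\frac12(V_k+V_{k-1})-W_k$ lies in $[0,\ln a]$. Substituting,
\[
\E\ln Z_k\ge D_k-D_{k-1}+\tfrac12\E\ln\chi_{k-2}-C/\sqrt M\ge D_k-D_{k-1}-\eta/32 .
\]
Therefore $J_k\ge2\sqrt{J_k}-1\ge1+2(D_k-D_{k-1})-\eta/16-o(1)$. With \eqref{eq:density} and \eqref{eq:tanner}, this gives
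\begin{equation}\label{eq:last}
\E\psi(\xi_k)-\E\psi(\theta^2\xi_{k-2})\le\eta/16-2(D_k-D_{k-1})+o(1).
\end{equation}

On the other hand, $\Pr(\xi_k<1/4)\le1/4$ and $\Pr(\xi_k>M)\le C/\sqrt M\le1/4$. So
\[
\E[\psi(\xi_k)-\psi(\theta^2\xi_k)]\ge(1-\theta^2)/8\ge\eta/8 .
\]
Average \eqref{eq:last} over a range of $k$ whose length tends to infinity. As $\psi$ and $D_k$ are bounded, we obtain $\eta/8\le\eta/16+o(1)$. This is false for small $\mu$.
\end{proof}

\section{Open Questions and Remarks}\label{sec:open}
\begin{enumerate}
\item {\bf Prescribed degrees:} Theorem \ref{main} holds for all $(a,b)$, but we have shown it to be tight only for some. Theorem \ref{const} covers every scale of $\delta/b$, with $a\approx2b$. Blow-ups of Ramanujan complexes cover every scale of $b\ge\sqrt a$, with $\delta$ of order $b$. We do not know whether \eqref{eq:main} is tight when $b\ll\sqrt a$, or when $a/b$ and $b/\delta$ are both large.

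\item {\bf The constant:} We made no attempt to optimize the constants. Does $(\Lambda(\gamma)-1)/\gamma^{1/3}$ converge as $\gamma\to0$?

\item {\bf Non-bipartite links:} Does the second bound of Theorem \ref{local} hold without assuming that the links are bipartite? Our proof also uses the negative eigenvalues of a non-bipartite link. We do not know whether a bound of order $b\sqrt{b/a}$ holds for $\lambda_2(G_v)$ alone.
\end{enumerate}

\end{document}
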